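\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{Question}{Question}
\newtheorem{lem}{Lemma}[section]
\newtheorem{teo}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\DeclareMathOperator{\ord}{ord}


\title[Succinct hitting sets for branching programs]{Succinct Hitting Sets for Read-Once Oblivious Algebraic Branching Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a nonzero polynomial in $N=2^n$ variables, computed by a
read-once oblivious algebraic branching program of width $w$. We regard
the variables as the entries of a $2\times\cdots\times 2$ tensor and look
for a tensor of small rank at which $f$ does not vanish.

We prove that rank $1+n\log_2 w$ suffices if the variables are read in
lexicographic order, whatever the degree of $f$, and that rank
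$O(Dn\log^2(2w))$ suffices in every order, where $D$ bounds the degree of
$f$ in each variable. This gives fully succinct hitting sets for these
programs, in the second case for multilinear $f$ and more generally for
small $D$. The existence of such sets was left open by Forbes, Shpilka and
Volk. The second bound also holds for the number of summands of the
Shpilka--Volkovich generator.

The main tool for arbitrary orders is a Pl\"unnecke inequality for the
translates of a space of polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field, and let $x_{i_1},\ldots,x_{i_N}$ be an ordering of the
variables $x_1,\ldots,x_N$. A polynomial $f\in K[x_1,\ldots,x_N]$ has
\textbf{width} at most $w$ in this order if
\begin{equation}\label{program}
f=A_1(x_{i_1})A_2(x_{i_2})\cdots A_N(x_{i_N}),
\end{equation}
where $A_j$ is a $w_{j-1}\times w_j$ matrix of polynomials in one variable,
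$w_0=w_N=1$, and $w_j\leq w$ for all $j$. An expression \eqref{program} is
called a \textbf{read-once oblivious algebraic branching program}. The
\textbf{individual degree} of $f$ is the largest of its degrees in the
single variables. A polynomial map $G\colon K^s\to K^N$ \textbf{hits} $f$ if
$f\circ G$ is a nonzero polynomial.

If $N=2^n$ and the variables are indexed by $\{0,1\}^n$, then a point of
$K^N$ is the coefficient vector of a multilinear polynomial in $n$ variables
$T_1,\ldots,T_n$. A nonzero $f$ that vanishes on the coefficient vectors of
all members of a class $\mathcal C$ is an \textbf{algebraic natural proof}
against $\mathcal C$ \cite{FSV18,GKSS17}: a nonzero value of $f$ certifies
that a polynomial lies outside $\mathcal C$. To exclude natural proofs of
small width, one needs a hitting set whose points are themselves easy to
compute.

\begin{Question}\label{succinct}
Let $f$ be a nonzero polynomial of width at most $w$ in $2^n$ variables over
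an infinite field. Is $f$ nonzero at the coefficient vector of some
polynomial that has an arithmetic circuit of size polynomial in $n$ and
$\log w$?
\end{Question}

A hitting set with this property is said to be \textbf{fully succinct}.
Hitting sets of quasipolynomial size, with no requirement of succinctness,
were found by Forbes and Shpilka \cite{FS13} for a known order, and by
Agrawal, Gurjar, Korwar and Saxena \cite{AGKS15} for an unknown order. For
the noncommutative analogue there are now hitting sets of polynomial size,
whose points are tuples of matrices; see \cite{BL26}.

Question~\ref{succinct} comes from the work of Forbes, Shpilka and Volk
\cite{FSV18}. They constructed fully succinct hitting sets for several
restricted models, among them the programs whose matrices commute. For
general programs that read the variables in a lexicographic order, which
they call monomial-compatible, they showed that $f$ is nonzero at the
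coefficient vector of a polynomial of width $w^2$. The resulting circuit has
size
\begin{equation}\label{known}
(nw)^{O(1)},
\end{equation}
which is exponential in $n$ in the basic case $w=N$. They left open both the
existence of a fully succinct hitting set and the treatment of other orders.

Most of the constructions in \cite{FSV18} rest on a generator of Shpilka and
Volkovich \cite{SV15}. Let us say that a polynomial map $G\colon K^s\to K^N$
\textbf{covers the axes} if each standard basis vector of $K^N$ is a value
of $G$, and put
\[
G^{[r]}(y_1,z_1,\ldots,y_r,z_r)=\sum_{c=1}^r y_c\,G(z_c)
\qquad(y_c\in K,\ z_c\in K^s).
\]
These are instances of the $r$-independent maps of \cite{MS21}. The
\textbf{Shpilka--Volkovich generator} is the case in which the coordinates
of $G$ are the Lagrange polynomials of $N$ distinct elements of $K$. Another
example is the \textbf{Segre map} $S_n$, with coordinates
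\[
S_n(z)_a=\prod_{j=1}^n z_{j,a_j}\qquad(a\in\{0,1\}^n).
\]
The values of $S_n^{[r]}$ are the tensors of rank at most $r$, that is, the
coefficient vectors of the depth-three formulas
\begin{equation}\label{formula}
\sum_{c=1}^r y_c\prod_{j=1}^n\bigl(z_{c,j,0}+z_{c,j,1}T_j\bigr).
\end{equation}

When the matrices of the program commute, $r=O(\log w)$ summands suffice
\cite{ASS13,FSS14,FSV18}. Without commutativity, Hu, van Melkebeek and
Morgan \cite{HMM22} proved that the Shpilka--Volkovich generator hits $f$ if
\begin{equation}\label{linear}
r>3(w-1)
\end{equation}
and, in addition, $f$ has a monomial of degree at most $r+1$.

We obtain bounds that are polylogarithmic in $w$, with no assumption of
commutativity. An order on $\{0,1\}^n$ is called \textbf{cubical} if $n=0$,
or if some coordinate divides the cube into two halves, one of which
precedes the other, and the orders induced on both halves are cubical.
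Every lexicographic order is cubical.

\begin{teo}\label{teo:cubical}
Let $f$ be a nonzero polynomial in $2^n$ variables, over any field, that has
width at most $w$ in a cubical order. Then $S_n^{[r]}$ hits $f$ for
\[
r\geq 1+n\lfloor\log_2 w\rfloor.
\]
\end{teo}

\begin{teo}\label{teo:any}
Let $G\colon K^s\to K^N$ cover the axes, where $K$ is any field. Let $f$ be
a nonzero polynomial of individual degree at most $D$, where $D\geq1$, that
has width at most $w$ in some order. Then $G^{[r]}$ hits $f$ for
\[
r\geq 144\,D\,\lceil\log_2(4w)\rceil^2\,\lceil\log_2(2N)\rceil.
\]
\end{teo}

Formula \eqref{formula} has size $O(rn)$. Hence Theorem~\ref{teo:cubical}
replaces \eqref{known} by
\[
O\bigl(n^2\log(2w)\bigr),
\]
and answers Question~\ref{succinct} for the orders considered in
\cite{FSV18}, with no restriction on the degree. Theorem~\ref{teo:any},
applied to $S_n$, gives formulas of size
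\[
O\bigl(Dn^2\log^2(2w)\bigr)
\]
that serve for all orders at once. This answers the question in every order
when $f$ is multilinear, and more generally when $D$ is polynomial in $n$
and $\log w$. We do not settle the remaining case, in which the order is
arbitrary and the individual degree is also large. For the
Shpilka--Volkovich generator and multilinear $f$, Theorem~\ref{teo:any}
replaces \eqref{linear} by $r=O(\log^2(2w)\log(2N))$ and needs no monomial
of small degree.

Both proofs cut the program in halves repeatedly, as in \cite{FS13}. In a
cubical order the two halves are faces of the cube, and we show that they
can share all but $\log_2 w$ of their summands. In an arbitrary order the
generator cannot tell the halves apart. There we use rank concentration, a
method introduced by Agrawal, Saha and Saxena \cite{ASS13} and developed in
\cite{FSS14,GKST17}. The new ingredient is Proposition~\ref{concentration},
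which holds for an arbitrary space of polynomials of small dimension:
repeated translation by general values of $G^{[1]}$ forces its large orders
of vanishing to decrease.

\section{Translates of spaces of polynomials}

Whether a map hits a polynomial does not change under field extensions, so
from now on $K$ is infinite. In this section we fix $D\geq1$ and a map
$G\colon K^s\to K^N$ that covers the axes. Branching programs play no role
here.

Let $P$ be the finite-dimensional space of polynomials in $x_1,\ldots,x_N$
of individual degree at most $D$. It is graded by total degree. For a graded
space $M$, we write $M_m$ for the component of degree $m$, and $M_{<m}$,
$M_{\leq m}$, $M_{\geq m}$ for the corresponding sums of components. For
$v\in K^N$, the \textbf{translation} $\theta_v$ is the automorphism of $P$
given by
\[
(\theta_vu)(x)=u(x+v).
\]
Translations commute with one another. They preserve every $P_{\leq m}$ and
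act trivially on $P_{\leq m}/P_{<m}$.

\subsection{General points}

Denote by $X_r$ the set of values of $G^{[r]}$, with $X_0=\{0\}$, and put
$X=X_1$. The set $X$ is closed under multiplication by scalars and contains
the coordinate axes. Moreover,
\[
X_r+X_{r'}=X_{r+r'}\qquad\text{and}\qquad X_r\subseteq X_{r+1}.
\]
In particular, $X_r$ contains every vector with at most $r$ nonzero
coordinates.

A property holds at a \textbf{general point} of $X_r$ if it holds at
$G^{[r]}(y,z)$ for all $(y,z)$ outside the zero set of some nonzero
polynomial. Since $K$ is infinite, finitely many such properties hold
simultaneously at some point of $X_r$. By considering minors, we see that a
matrix whose entries are polynomial functions on $K^N$ attains its maximal
rank on $X_r$ at a general point.

\subsection{A Pl\"unnecke inequality}

Fix $t\geq0$ and let $M=P/P_{<t}$. Translations act on $M$. For a subspace
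$Y$ of $M$, set
\[
d(Y)=\max_{v\in X}\,\dim(Y+\theta_vY).
\]
The maximum is attained at a general point of $X$. Given
$v_1,\ldots,v_k\in K^N$ and a subset $A$ of $[k]=\{1,\ldots,k\}$, we write
$v_A=\sum_{i\in A}v_i$.

The next proof adapts Petridis's proof of Pl\"unnecke's inequality
\cite{Pe12}; versions of that argument for dimensions of subspaces appear in
\cite{Le14}. What matters for us is that $d(Y)$ is computed at a general
point of $X$, whereas it bounds the effect of translating by any point of
$X$, including the points of the axes.

\begin{pro}\label{plunnecke}
Every subspace $V$ of $M$ contains a subspace $Z$ with the following
properties.
\begin{enumerate}
\item[(a)] $d(V)-\dim V\geq\frac12(\dim V-\dim Z)$.
\item[(b)] For all $k\geq0$ and all $v_1,\ldots,v_k\in X$,
\[
\dim\sum_{A\subseteq[k]}\theta_{v_A}Z\leq(3/2)^k\dim Z.
\]
\end{enumerate}
\end{pro}

\begin{proof}
Among the subspaces of $V$, choose $Z$ so that $d(Z)-\frac32\dim Z$ is
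minimal. Then
\[
d(V)-\tfrac32\dim V\geq d(Z)-\tfrac32\dim Z\geq-\tfrac12\dim Z,
\]
which is \textup{(a)}. Minimality also gives
\begin{equation}\label{minimal}
d(Z)-d(Y)\leq\tfrac32(\dim Z-\dim Y)
\qquad\text{for every subspace }Y\subseteq Z.
\end{equation}

For a finite set $C\subseteq K^N$, put $Z_C=\sum_{c\in C}\theta_cZ$. We
claim that
\begin{equation}\label{growth}
d(Z_C)\leq\tfrac32\dim Z_C.
\end{equation}
This is clear when $C$ is empty. Let $C=C'\cup\{c\}$, where the claim is
known for $C'$, and put $Y=Z\cap\theta_{-c}Z_{C'}$. Then
\[
\dim Z_C=\dim Z_{C'}+\dim Z-\dim Y.
\]
Choose $v\in X$ at which both $d(Z_C)$ and $d(Y)$ are attained, and write
$H^+=H+\theta_vH$ for a subspace $H$ of $M$. Since translations commute,
\[
Z_C^+=Z_{C'}^++\theta_cZ^+,
\]
and both summands on the right contain $\theta_cY^+$. Using the induction
hypothesis and \eqref{minimal}, we obtain
\[
d(Z_C)\leq d(Z_{C'})+d(Z)-d(Y)
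\leq\tfrac32\bigl(\dim Z_{C'}+\dim Z-\dim Y\bigr).
\]
This proves \eqref{growth}.

Finally, let $C_j=\{v_A\mid A\subseteq[j]\}$. Then $Z_{C_0}=Z$ and
$Z_{C_j}=Z_{C_{j-1}}+\theta_{v_j}Z_{C_{j-1}}$, so that
\[
\dim Z_{C_j}\leq d(Z_{C_{j-1}})\leq\tfrac32\dim Z_{C_{j-1}}.
\]
Part \textup{(b)} follows by induction on $j$.
\end{proof}

In the opposite direction, one polynomial of large degree already has many
independent translates. This is a version for translations, valid in every
characteristic, of the familiar estimate for the space of partial
derivatives in terms of the leading monomial; compare \cite{FSS14}.

\begin{lem}\label{independent}
Let $k\geq1$, and let $g\in P$ have total degree at least $t+Dk$. Then there
exist $v_1,\ldots,v_k\in X$ such that the $2^k$ polynomials
$\theta_{v_A}g$, $A\subseteq[k]$, are linearly independent modulo $P_{<t}$.
\end{lem}

\begin{proof}
Fix a monomial order that refines the total degree. The leading monomial of
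$g$ has degree at least $Dk$, and so it involves at least $k$ variables.
After renaming, we may assume that it involves $x_1,\ldots,x_k$. Write it as
$\mu\nu$, where $\mu$ is a monomial in $x_1,\ldots,x_k$ and $\nu$ is a
monomial in the remaining variables. Since $\deg\mu\leq Dk$, we have
$\deg\nu\geq t$.

Regard the elements of $P$ as polynomials in $x_{k+1},\ldots,x_N$, and let
\[
\rho\colon P\longrightarrow K[x_1,\ldots,x_k]
\]
take the coefficient of $\nu$. The map $\rho$ vanishes on $P_{<t}$ and
commutes with translations along the first $k$ axes. The polynomial
$q=\rho(g)$ has leading monomial $\mu$.

Let $\tau_1,\ldots,\tau_k$ be indeterminates, and put
$\tau_A=\sum_{i\in A}\tau_ie_i$, where $e_i$ is the $i$th standard basis
vector. Consider the matrix
\[
Q=\bigl(q(\tau_A-\tau_{[k]\setminus B})\bigr)_{A,B\subseteq[k]}.
\]
The $i$th coordinate of $\tau_A-\tau_{[k]\setminus B}$ is zero if $i$ belongs
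to exactly one of $A$ and $B$, and is $\pm\tau_i$ otherwise. Hence every
diagonal entry of $Q$ has leading monomial $\mu(\tau)$. As $\mu$ involves
all $k$ variables, the other entries contain only smaller monomials. It
follows that $\det Q$ has leading monomial $\mu(\tau)^{2^k}$, and in
particular it is nonzero.

Give the $\tau_i$ values in $K$ at which $\det Q\neq0$, and set
$v_i=\tau_ie_i\in X$. Row $A$ of $Q$ lists the values of
$\rho(\theta_{v_A}g)$ at the points $-\tau_{[k]\setminus B}$. Thus the
polynomials $\rho(\theta_{v_A}g)$ are linearly independent, and the lemma
follows.
\end{proof}

\subsection{Orders of vanishing}

The \textbf{order} $\ord_pu$ of $u\in P$ at $p\in K^N$ is the least degree
of a monomial of $\theta_pu$, with $\ord_p0=\infty$. For a subspace $U$ of
$P$ and integers $m,t\geq0$, define
\[
a_m(U,p)=\dim\{u\in U\mid\ord_pu\geq m\}
\qquad\text{and}\qquad
E_t(U,p)=\sum_{m>t}a_m(U,p).
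\]
Note that $a_m(U,p)=0$ for $m>DN$. We say that $U$ is
\textbf{$m$-concentrated} at $p$ if $a_{m+1}(U,p)=0$. Equivalently, the
matrix that lists the Taylor coefficients at $p$ of degree at most $m$ of a
basis of $U$ has rank $\dim U$. Therefore, if $U$ is $m$-concentrated at one
point of $X_r$, it is $m$-concentrated at a general point of $X_r$.

For the rest of the section, we fix positive integers $W$ and $b$ with
$2^b\geq16W$, and put
\begin{equation}\label{parameters}
k=3b,\qquad h=Dk,\qquad\ell=hb=3Db^2.
\end{equation}
Since $(4/3)^3>2$, we have $(3/2)^kW<2^k$.

We first treat graded subspaces. For these, the failure of invariance under a
translation can be read off from the orders of vanishing.

\begin{lem}\label{graded}
Let $V$ be a graded subspace of $P$ of dimension at most $W$. Then there
exists $v\in X$ such that
\[
E_t(V,v)\leq E_t(V,0)-\tfrac12\,a_{t+h}(V,0)
\qquad\text{for all }t\geq0.
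\]
\end{lem}

\begin{proof}
Both sides vanish for $t\geq DN$. It therefore suffices to fix $t$ and to
prove the inequality at a general point $v$ of $X$. Let $M=P/P_{<t}$, and let
\[
\overline V=\bigoplus_{m\geq t}V_m
\]
be the image of $V$ in $M$. Take $Z\subseteq\overline V$ as in
Proposition~\ref{plunnecke}. If an element of $Z$ had a nonzero component of
degree at least $t+h$, then Lemma~\ref{independent} and
Proposition~\ref{plunnecke}(b) would give $2^k\leq(3/2)^kW$, which is false.
Hence $Z\subseteq M_{<t+h}$, and
\[
\dim\overline V-\dim Z\geq a_{t+h}(V,0).
\]
Let $v\in X$ be general, and put $V'=\theta_v\overline V$. By
Proposition~\ref{plunnecke}(a),
\begin{equation}\label{small}
\dim\overline V-\dim(\overline V\cap V')
=d(\overline V)-\dim\overline V
\geq\tfrac12\,a_{t+h}(V,0).
\end{equation}

We now bound the same intersection from below. For $m\geq t$, put
\[
c_m=\dim(V'\cap M_{\geq m}).
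\]
Then $c_t=\dim\overline V$. Also $c_m\geq a_m(V,v)$, because
$\theta_vV\cap P_{\geq m}$ maps injectively into $V'\cap M_{\geq m}$. Since
$\theta_v$ preserves $M_{\leq m}$, the subspace
\[
V'\cap M_{\leq m}=\theta_v(\overline V\cap M_{\leq m})
\]
has codimension $a_{m+1}(V,0)$ in $V'$. Consequently,
\[
\dim(V'\cap M_m)\geq c_m-a_{m+1}(V,0).
\]
An element of $V'\cap M_m$ has the form $\theta_vu$ with
$u\in\overline V\cap M_{\leq m}$, and it equals the component of $u$ of
degree $m$. As $\overline V$ is graded, this shows that
$V'\cap M_m\subseteq\overline V$. Summing over $m\geq t$, we obtain
\[
\dim(\overline V\cap V')
\geq\sum_{m\geq t}\bigl(c_m-a_{m+1}(V,0)\bigr)
\geq\dim\overline V+E_t(V,v)-E_t(V,0).
\]
Together with \eqref{small}, this proves the lemma.
\end{proof}

Since $X$ is a cone, the general case reduces to the graded one.

\begin{lem}\label{step}
Let $U$ be a subspace of $P$ of dimension at most $W$, and let $p\in K^N$.
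Then there exists $p'\in p+X$ such that
\[
E_t(U,p')\leq E_t(U,p)-\tfrac12\,a_{t+h}(U,p)
\qquad\text{for all }t\geq0.
\]
\end{lem}

\begin{proof}
Choose a basis $\{u_i\}$ of $\theta_pU$ adapted to the filtration by the
subspaces $\theta_pU\cap P_{\geq m}$. Let $o_i=\ord_0u_i$, and let $g_i$ be
the component of $u_i$ of degree $o_i$. The $g_i$ form a basis of a graded
subspace $V$, and
\[
a_m(V,0)=a_m(U,p)\qquad\text{for all }m.
\]
Let $v\in X$ be given by Lemma~\ref{graded}. The polynomials
\[
u_{i,\varepsilon}(x)=\varepsilon^{-o_i}u_i(\varepsilon x)
\]
depend polynomially on $\varepsilon$, and $u_{i,0}=g_i$. Let
$R_m(\varepsilon)$ be the matrix whose $i$th row lists the coefficients of
degree less than $m$ of $\theta_vu_{i,\varepsilon}$. Its rank is
\[
\dim U-a_m(V,v)\quad\text{if }\varepsilon=0,
\qquad
\dim U-a_m(U,p+\varepsilon v)\quad\text{if }\varepsilon\neq0.
\]
For all but finitely many $\varepsilon$, the rank of $R_m(\varepsilon)$ is at
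least that of $R_m(0)$. Only $m\leq DN$ need be considered, so there exists
$\varepsilon\neq0$ such that
\[
a_m(U,p+\varepsilon v)\leq a_m(V,v)\qquad\text{for all }m.
\]
The point $p'=p+\varepsilon v$ has the required property.
\end{proof}

Iterating this lemma gives the main result of the section. Observe that the
number $\ell$ in its conclusion does not depend on $L$ or on $N$.

\begin{pro}\label{concentration}
Let $U$ be a subspace of $P$ of dimension at most $W$. If $U$ is
$L$-concentrated at $p$, then $U$ is $\ell$-concentrated at some point of
$p+X_{6L}$.
\end{pro}

\begin{proof}
Put $\lambda=1+1/h$, so that $2\leq\lambda^h<e<3$. For $q\in K^N$, define
\[
\Psi(q)=\sum_{t\geq0}\lambda^tE_t(U,q)
=h\sum_{m\geq1}(\lambda^m-1)\,a_m(U,q).
\]
The terms with $m<h$ contribute at most $2h^2W$. Thus
\[
\sum_{m\geq h}\lambda^ma_m(U,q)\geq\frac{\Psi(q)-2h^2W}{h}.
\]
If $q'\in q+X$ is given by Lemma~\ref{step}, then
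\[
\Psi(q)-\Psi(q')
\geq\frac1{2\lambda^h}\sum_{m\geq h}\lambda^ma_m(U,q)
\geq\frac16\sum_{m\geq h}\lambda^ma_m(U,q),
\]
and therefore
\begin{equation}\label{contraction}
\Psi(q')-2h^2W\leq\Bigl(1-\frac1{6h}\Bigr)\bigl(\Psi(q)-2h^2W\bigr).
\end{equation}

Since $U$ is $L$-concentrated at $p$,
\[
\Psi(p)\leq hW\sum_{m=1}^L\lambda^m
=h(h+1)(\lambda^L-1)W\leq2h^2We^{L/h}.
\]
Starting at $p$ and applying \eqref{contraction} $6L$ times, we reach a
point $q\in p+X_{6L}$ with
\[
\Psi(q)\leq2h^2W+e^{-L/h}\Psi(p)\leq4h^2W.
\]
Suppose that $U$ is not $\ell$-concentrated at $q$. Then $a_m(U,q)\geq1$ for
all $m\leq\ell$. Recall that $\ell=hb$, and that $b\geq4$. We obtain
\[
\Psi(q)\geq h\bigl((h+1)(\lambda^\ell-1)-\ell\bigr)
\geq h^2(2^b-1-b)\geq2^{b-1}h^2\geq8h^2W,
\]
a contradiction.
\end{proof}

\section{Hitting polynomials of small width}

We need two lemmas on polynomials whose variables are divided into two
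groups. The first one is standard.

\begin{lem}\label{product}
Let $U$ and $U'$ be subspaces of $P$ that involve disjoint sets of
variables, and let $UU'$ be the span of the products $uu'$ with $u\in U$ and
$u'\in U'$. If $U$ and $U'$ are $m$-concentrated at $p$, then $UU'$ is
$2m$-concentrated at $p$.
\end{lem}

\begin{proof}
After a translation we may assume that $p=0$. Multiplication identifies
$U\otimes U'$ with $UU'$. Truncation to degree at most $m$ is injective on
$U$ and on $U'$, and the tensor product of two injective linear maps is
injective. Hence a nonzero element of $UU'$ has a monomial of degree at most
$m$ in each of the two sets of variables.
\end{proof}

The second lemma says that a nonzero polynomial of small rank across the two
groups is nonzero close to the diagonal. It involves no bound on the degree.

\begin{lem}\label{swap}
Let $E$ be a finite-dimensional vector space over $K$, and let
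\[
Q(p,p')=\sum_{i=1}^{w}\varphi_i(p)\psi_i(p')
\qquad(p,p'\in E^r),
\]
where the $\varphi_i$ and $\psi_i$ are polynomial functions on $E^r$. If
$Q\neq0$, then there exist $p,p'\in E^r$ such that
\[
Q(p,p')\neq0
\qquad\text{and}\qquad
|\{c\in[r]\mid p_c\neq p'_c\}|\leq\lfloor\log_2w\rfloor.
\]
\end{lem}

\begin{proof}
For $J\subseteq[r]$, consider the vector space
\[
L_J=\{(p,p')\mid p_c=p'_c\text{ for all }c\notin J\}.
\]
Choose $J$ of least cardinality such that $Q$ does not vanish identically on
$L_J$. It suffices to show that $2^{|J|}\leq w$.

Given $(p,p')\in L_J$ and $A\subseteq J$, let $p^A$ be obtained from $p$ by
replacing $p_c$ with $p'_c$ for all $c\in A$. The map
\[
(p,p')\longmapsto(p^A,p^{J\setminus A})
\]
exchanges $p_c$ and $p'_c$ for $c\in A$, so it is a linear automorphism of
$L_J$. Since $K$ is infinite, we can choose $(p,p')\in L_J$ such that
$Q(p^A,p^{J\setminus A})\neq0$ for every $A\subseteq J$.

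If $A\neq B$, then $p^A$ and $p^{J\setminus B}$ agree at every $c$ that
belongs to exactly one of $A$ and $B$. By the minimality of $J$, we have
$Q(p^A,p^{J\setminus B})=0$. Thus
\[
\bigl(Q(p^A,p^{J\setminus B})\bigr)_{A,B\subseteq J}
\]
is an invertible diagonal matrix of size $2^{|J|}$. It is also a sum of $w$
matrices of rank at most one.
\end{proof}

This is all that is needed for cubical orders.

\begin{proof}[Proof of Theorem~\ref{teo:cubical}]
We show by induction on $n$ that $f$ is nonzero at some tensor of rank at
most $1+n\lfloor\log_2w\rfloor$. For $n=0$, the polynomial $f$ has one
variable, and every element of $K$ is a value of $S_0^{[1]}$.

Let $n\geq1$, and put $r=1+(n-1)\lfloor\log_2w\rfloor$. Permuting the
coordinates of the cube, or exchanging $0$ and $1$ in one of them, preserves
the rank of tensors. So we may assume that the half $a_1=0$ precedes the half
$a_1=1$. We write a tensor as $e_0\otimes T+e_1\otimes T'$, where $e_0,e_1$
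is the standard basis of $K^2$ and $T,T'\in(K^2)^{\otimes(n-1)}$.

Cutting \eqref{program} in the middle gives
\[
f(e_0\otimes T+e_1\otimes T')=\sum_{i=1}^wu_i(T)u'_i(T'),
\]
where the $u_i$ and the $u'_i$ are the entries of the two half products,
padded with zeros if necessary. Let $U$ and $U'$ be their spans. Every
element of $U$ or of $U'$ has width at most $w$ in a cubical order on
$\{0,1\}^{n-1}$. By induction, composition with $S_{n-1}^{[r]}$ is injective
on $U$ and on $U'$, and hence the induced map on $U\otimes U'$ is injective.
Therefore
\[
Q(p,p')=\sum_{i=1}^w
u_i\bigl(S_{n-1}^{[r]}(p)\bigr)\,u'_i\bigl(S_{n-1}^{[r]}(p')\bigr)
\]
is nonzero. Here $p=(p_1,\ldots,p_r)$, and $p_c=(y_c,z_c)$ consists of the
parameters of the $c$th summand.

Take $p$ and $p'$ as in Lemma~\ref{swap}, and let
$J=\{c\mid p_c\neq p'_c\}$. Denote by $t_c$ and $t'_c$ the summands with
parameters $p_c$ and $p'_c$. Then $f$ is nonzero at
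\[
e_0\otimes\sum_{c=1}^rt_c+e_1\otimes\sum_{c=1}^rt'_c
=
\sum_{c\notin J}(e_0+e_1)\otimes t_c
+\sum_{c\in J}\bigl(e_0\otimes t_c+e_1\otimes t'_c\bigr).
\]
The rank of this tensor is at most
$r+|J|\leq1+n\lfloor\log_2w\rfloor$.
\end{proof}

For an arbitrary order, Lemma~\ref{product} doubles the bound on the order
of vanishing whenever two intervals are joined, and
Proposition~\ref{concentration} brings it back to $\ell$.

\begin{proof}[Proof of Theorem~\ref{teo:any}]
Write $f$ as in \eqref{program}. Deleting from each $A_j$ the terms of degree
greater than $D$ does not change the product, so we may assume that there
are none. For an interval $I\subseteq[N]$, let $U_I\subseteq P$ be the span
of the entries of the ordered product $\prod_{j\in I}A_j(x_{i_j})$, and put
$U_\varnothing=K$. Then $\dim U_I\leq w^2$. We use the parameters
\eqref{parameters} with
\[
W=w^2,\qquad b=2\lceil\log_2(4w)\rceil,\qquad
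\ell=12D\lceil\log_2(4w)\rceil^2.
\]

We claim that, for every $m\geq0$, there is a point of $X_{12\ell m}$ at
which all the spaces $U_I$ with $|I|\leq2^m$ are $\ell$-concentrated. For
$m=0$ this holds because these spaces consist of polynomials of degree at
most $D\leq\ell$.

Suppose that $p\in X_{12\ell m}$ is such a point, and let $|I|\leq2^{m+1}$.
Divide $I$ into two consecutive intervals $I'$ and $I''$ of length at most
$2^m$. Since $U_I\subseteq U_{I'}U_{I''}$, Lemma~\ref{product} shows that
$U_I$ is $2\ell$-concentrated at $p$. By Proposition~\ref{concentration}, it
is $\ell$-concentrated at some point of $X_{12\ell(m+1)}$, and hence at a
general point. There are only finitely many intervals, so one point serves
for all of them. This proves the claim.

Take $m=\lceil\log_2N\rceil$. Since $U_{[N]}=Kf$, we obtain
$p\in X_{12\ell m}$ with $\ord_pf\leq\ell$. Thus $\theta_pf$ has a monomial
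that involves at most $\ell$ variables, and it remains nonzero when all the
other variables are set to zero. Hence $f(p+v)\neq0$ for some vector $v$ with
at most $\ell$ nonzero coordinates. Then $p+v\in X_{12\ell m+\ell}$, and
\[
12\ell m+\ell\leq12\ell\lceil\log_2(2N)\rceil
=144\,D\,\lceil\log_2(4w)\rceil^2\,\lceil\log_2(2N)\rceil\leq r.
\]
Therefore $f$ does not vanish on $X_r$.
\end{proof}

\section{Equations for tensors of small rank}

We finish by restating the two theorems as lower bounds for natural proofs,
and by comparing them with the simplest equations for tensor rank.

\begin{cor}\label{equations}
Let $n\geq1$, and let $f$ be a nonzero polynomial that vanishes on all
tensors of rank at most $r$ in $(K^2)^{\otimes n}$.
\begin{enumerate}
\item[(a)] The width of $f$ in every cubical order is at least $2^{r/n}$.
\item[(b)] If $f$ has individual degree at most $D$, then its width $w$ in
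any order satisfies
\[
\log_2w>\frac1{12}\sqrt{\frac{r}{D(n+1)}}-3.
\]
\end{enumerate}
\end{cor}

\begin{proof}
In case \textup{(a)}, Theorem~\ref{teo:cubical} gives
$r\leq n\lfloor\log_2w\rfloor$. In case \textup{(b)},
Theorem~\ref{teo:any} gives $r<144D(n+1)\lceil\log_2(4w)\rceil^2$, and
$\lceil\log_2(4w)\rceil<\log_2w+3$.
\end{proof}

In particular, fix a constant $c$ and let $n$ be large. Then no polynomial
of width $N^c$ in a lexicographic order is a natural proof against the
formulas \eqref{formula} with $n^3$ summands. Likewise, no multilinear
polynomial of width $N^c$, in any order, is a natural proof against those
with $n^4$ summands.

The exponential dependence on $r$ in \textup{(a)} cannot be improved beyond
the factor $1/n$ in the exponent. Assume that $r<2^{\lfloor n/2\rfloor}$.
Arrange the variables in a matrix whose rows are indexed by the first
$\lfloor n/2\rfloor$ coordinates of the cube and whose columns are indexed by
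the others. A tensor of rank at most $r$ becomes a matrix of rank at most
$r$, so the minor
\[
f=\det(x_{ij})_{1\leq i,j\leq r+1}
\]
vanishes on all such tensors. The lexicographic order reads the matrix row by
row. For $i,j\in[r+1]$, let $B_{ij}$ be the matrix, with rows and columns
indexed by the subsets of $[r+1]$, whose entry in position $(J,J\cup\{j\})$
is
\[
(-1)^{|\{j'\in J\,\mid\,j'>j\}|}
\qquad\text{if }|J|=i-1\text{ and }j\notin J,
\]
and whose other entries are zero. Assign to $x_{ij}$ the matrix
$1+x_{ij}B_{ij}$, and to every variable outside the minor the identity
matrix. Then $f$ is the entry in position $(\varnothing,[r+1])$ of the
ordered product. Consequently, the least width $w_n(r)$, in lexicographic
order, of a nonzero equation for the tensors of rank at most $r$ satisfies
\[
2^{r/n}\leq w_n(r)\leq2^{r+1}.
\]

\end{document}
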